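\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb}

\title[The separation properties for orbits]{The separation properties for orbits\\ in irreducible representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
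\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\begin{abstract}
The separation properties of Kraft and Wallach require all linear sections
of an orbit, not only the general ones, to behave well. We find all orbits
with the separation property, and with its weak and strong versions, in all
irreducible representations of semisimple groups in characteristic zero.

We then treat sections of higher codimension in the space of forms of degree
$d$ in $n$ variables. An invariant family of forms meets every subspace of
codimension $m\le\min(n,d+1)$ properly if and only if its members singular at
a given point have codimension at least $m$. For all $m\le n$ the same
criterion holds up to an error $o(m)$ independent of $n$ and $d$. The
de~Jong--Debarre conjecture, recently proved by C.~Yu, is the case of one
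particular subspace.
\end{abstract}

\maketitle

\section{Introduction}

1. The ground field $k$ is algebraically closed of characteristic zero.
Hyperplanes and subspaces pass through the origin. The codimension of a
subvariety is the least codimension of its components, and is infinite if the
subvariety is empty.

A general linear section of an orbit is described by Bertini's theorem. The
following notions, due to H.~Kraft and N.~Wallach \cite{KrW}, concern all
sections at once.

\begin{definition} A subset $X$ of a vector space $V$ has the {\it separation
property} (SP) if $H\cap X$ spans $H$ for each hyperplane $H$. It has the
{\it weak separation property} (WSP) if different hyperplanes cut out
different subsets of $X$.
\end{definition}

\begin{definition} An irreducible locally closed subvariety $X\subseteq V$ has
the {\it strong separation property in codimension $m$} (SSP$_m$) if
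$\codim_X X\cap L\ge m$ for each subspace $L$ of codimension $m$.
\end{definition}

For closed cones, (SSP$_2$) is the strong separation property (SSP) of
\cite{KrW}.

The subject began with a question of J.~C.~Jantzen on minimal nilpotent
orbits. Kraft and Wallach decided all three properties for the orbit of a
highest vector. They also proved that (SP) holds for a generic orbit of an
irreducible representation, and for all non-zero orbits if no mark of the
highest weight exceeds one. O.~V.~Chuvashova \cite{Ch} found criteria for
closures of toric orbits. For $SL_2$ there is the following result of K.~Baur.

\medskip
\noindent{\bf Theorem \cite[Th.~3.4]{Baur}.} {\it The $SL_2$-orbit of a
non-zero binary form has (SP) exactly when some linear factor of the form is
simple.}
\medskip

In higher codimension the problem contains well-known questions on
hypersurfaces. Let $f\in k[x_1,\dots,x_n]_d$ define a smooth hypersurface and
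let $O_f$ be its $GL_n$-orbit. The forms vanishing on a fixed line make up a
subspace $L$ of codimension $d+1$. The intersection $O_f\cap L$ is proper if
and only if the variety of lines on the hypersurface has the expected
dimension. The de~Jong--Debarre conjecture says that this is so for
$d+1\le n$. R.~Beheshti and E.~Riedl \cite{BR} proved it for $n\ge 2d-3$, and
C.~Yu \cite{Yu} has recently proved it in full. Another choice of $L$ gives
the lines with contact of order $m$. Beheshti and S.~Mukhopadhyay \cite{BM}
ask whether these have the expected dimension for $m\le n\le d+1$, and prove
it for $m=6$. For an arbitrary $L$, a dimension count in the spirit of Birch
\cite{Bi} needs $n\ge 2m-1$ (see Proposition~\ref{birch}; compare also the
flatness theorems for polynomials of high rank in \cite{KZ}).

\medskip

2. We first settle the three original properties for every orbit of every
irreducible representation. Let $G$ be a simply connected semisimple group,
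$B$ a Borel subgroup, $V$ a non-trivial simple module, and $0\ne v\in V$. Let
$\al_0\in V^*$ be a highest vector and let $n_i$ be the marks of its weight.
The algebra $k[G]$ is factorial, so we can write
$$\al_0(gv)=\pi_1(g)^{\mu_1}\cdots\pi_r(g)^{\mu_r}$$
with irreducible pairwise non-proportional $\pi_j$. Each $\pi_j$ is a highest
vector for left translations. Denote the marks of its weight by $n_{ji}$, so
that $n_i=\sum_j\mu_jn_{ji}$.

\begin{theorem}\label{class}
(1) The orbit $Gv$ has (SP) if and only if for every $i$ with $n_i>0$ there is
$j$ with $\mu_j=1$ and $n_{ji}>0$.

(2) The orbit $Gv$ fails (WSP) if and only if $n_{ji}=1$ and $n_i=\mu_j\ge3$
for some $i,j$.

(3) The cone $\overline{k^*Gv}$ has (SSP) if and only if all $\mu_j=1$, and
$n_i>0$ implies $n_{ji}>0$ for all $j$.

In (1) and (2) one may replace $Gv$ by $\overline{Gv}$ or $\overline{k^*Gv}$.
\end{theorem}

In characteristic zero this contains the results of Kraft and Wallach quoted
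above. For a form $f$ in any number of variables it says that (SP) holds when
$f$ has a simple irreducible factor, that (SSP) holds when $f$ is square-free,
and that (WSP) fails only when $f$ is a power of a linear form and $d\ge3$. We
also answer the question posed in \cite[Sec.~6]{Ch}, see Example~\ref{quest}.

Our main results concern higher codimension. Let $V=k[x_1,\dots,x_n]_d$, where
$n,d\ge2$. For $f\in V$ let $\si(f)\le n$ be the codimension of $\{df=0\}$ in
$k^n$. For an irreducible locally closed $GL_n$-invariant $X\subseteq V$ put
$$\si(X)=\min\bigl(n,\ \codim_X\{f\in X \mid df(e_1)=0\}\bigr),
\qquad e_1=(1,0,\dots,0).$$
Then $\si(O_f)=\si(f)$. Put also
$$\eps(m)=\max_{r\ge1}\ \min\bigl(m/r,\ r\,m^{1-1/r}\bigr)
=O\Bigl(\frac{m\log\log m}{\log m}\Bigr).$$

\begin{theorem}\label{main} Let $X$ be as above and $m\le n$.

(1) If $X$ has (SSP$_m$), then $\si(X)\ge m$.

(2) If $m\le d+1$ and $\si(X)\ge m$, then $X$ has (SSP$_m$).

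(3) For any $d$, if $\si(X)\ge m+\eps(m)$, then $X$ has (SSP$_m$).
\end{theorem}

Thus a single test subspace controls all the others. For example, let
$\Gamma\subset\PP^{n-1}$ be any subscheme imposing $m$ conditions on forms of
degree $d$, where $m\le\min(n,d+1)$ or $m+\eps(m)\le n$. Then for every smooth
hypersurface of degree $d$, the elements of $GL_n$ that move $\Gamma$ into it
form a set of codimension at least $m$. If $\Gamma$ is a line, this is Yu's
theorem. If $\Gamma$ is a multiple point on a line, this answers the question
of \cite{BM}. The condition $m\le n$ cannot be relaxed, since the Fermat
hypersurface with $d=n\ge4$ has too many lines.

Part (2) comes from a theorem on tangencies in which the codimension of the
subspace is not restricted.

\begin{theorem}\label{tang} Let $0\ne f\in V$ and let $L\subset V$ be any
subspace. The points where $O_f$ meets $L$ non-transversally form a subset of
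codimension at least $\min(\si(f),d+1)$ in $O_f$.
\end{theorem}

\begin{corollary}\label{cor} Let $m=\codim L$ and $\tau=\min(\si(f),d+1)$.
If $m\le\tau-1$, then the scheme $O_f\cap L$ is non-empty, reduced, of
codimension $m$ in $O_f$, and spans $L$. If $m\le\tau-2$, then it is also
irreducible and normal.
\end{corollary}

As in \cite{KrW} and \cite{Ch}, we start by degenerating a bad subspace to a
special one. For Theorem~\ref{class} this leads to binary forms. For
Theorems~\ref{main} and~\ref{tang} it leads to lines having prescribed contact
with many hypersurfaces at once. We then bound from both sides the degree of
the Gauss map of the variety swept out by these lines. For lines lying on one
smooth hypersurface this is the method of Yu \cite{Yu}, who obtains the lower
bound from Chern classes. We need a bound for several forms and for lines not
contained in their zero sets. We get it from a Koszul complex, as in the
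de~Rham--Saito lemma \cite{Sa}, and a vanishing theorem. The kernel bundle in
Lemma~\ref{local} appears for one hypersurface in \cite[Sec.~2]{BM}, where it
is adapted from work of Patel, Riedl, Smith and Tseng. Step~1 in the proof of
Theorem~\ref{tang} is a relative of the choice of a general point of a linear
space in \cite[Sec.~2, 3]{BR}.

\section{Characteristic varieties}

The following standard fact will be used several times.

\begin{lemma}\label{borel} Let a connected group with a Borel subgroup $B$ act
on a projective variety $Y$ and linearly on a space $E$. Let
$Z\subseteq Y\times E$ be a closed invariant subset whose fibres
$Z_y\subseteq E$ are cones. Then $\dim Z_y$ attains its maximum at a $B$-fixed
point.
\end{lemma}

\begin{proof} The dimension of a cone equals its local dimension at the
origin, so $\dim Z_y$ is upper semicontinuous. Apply Borel's fixed point
theorem to the closed invariant set where it is maximal.
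\end{proof}

For $X\subseteq V$ let $Ch(X)\subseteq\PP(V^*)\times\PP(V^*)$ be the set of
pairs $(\la\al\ra,\la\be\ra)$ such that $\be$ vanishes on $X\cap\ker\al$. Let
$Chw(X)$ be the set of pairs for which $X\cap\ker\al=X\cap\ker\be$. Thus (SP)
(resp.\ (WSP)) means that $Ch(X)$ (resp.\ $Chw(X)$) is the diagonal. By
\cite[Th.~2]{Ch}, both sets are closed if $X$ is an irreducible variety of
dimension $>1$ that spans $V$ and meets every hyperplane.

Return to the notation of Theorem~\ref{class} and put $X=\overline{k^*Gv}$.

\begin{lemma}[cf.\ {\cite[Lemma 3]{KrW}}]\label{bound} Every component of a
hyperplane section of $X$ meets $k^*Gv$. Consequently $Ch(Gv)=Ch(X)$ and
$Chw(Gv)=Chw(X)$, and these sets are closed.
\end{lemma}

\begin{proof} The cone $X$ spans $V$ and $\dim X\ge2$. A component of a
hyperplane section is a divisor in $X$. If it misses $k^*Gv$, then it is a
component of $X\setminus k^*Gv$ and is therefore $G$-invariant. Its span is
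then a proper non-zero submodule, which is impossible.
\end{proof}

Let $G_i\cong SL_2$ be the subgroup attached to the $i$-th simple root, and
let $M_i\subseteq V^*$ be the span of $G_i\al_0$. It is the sum of the weight
spaces whose weights differ from the highest one by multiples of this root.
The dual module $M_i^*$ is the space of binary forms of degree $n_i$. Let
$r_i:V\to M_i^*$ be the restriction map.

\begin{proposition}\label{red} The orbit $Gv$ has (SP) (resp.\ (WSP)) if and
only if each of the sets $r_i(Gv)\subseteq M_i^*$ has it.
\end{proposition}

\begin{proof} A pair of forms from $M_i$ violates the property for $r_i(Gv)$
exactly when it does so for $Gv$. It remains to move an arbitrary violating
pair $\al,\be$ into some $M_i$.

Let $v_0\in V$ be a lowest vector. Since $Gv_0$ spans $V$, the rational
function $\be(gv_0)/\al(gv_0)$ on $G$ is not constant. The subgroups $G_i$
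generate $G$, so this function is non-constant on some coset $gG_i$. After
translating $\al$ and $\be$ we may assume that $g=1$. Then the components
$\al',\be'\in M_i$ of $\al,\be$ in the weight decomposition are linearly
independent. Take a one-parameter subgroup of the maximal torus that is
orthogonal to the $i$-th simple root and positive on the other simple roots.
It degenerates $(\la\al\ra,\la\be\ra)$ to $(\la\al'\ra,\la\be'\ra)$. By
Lemma~\ref{bound}, the limit pair still violates the property.
\end{proof}

\begin{example}\label{quest} Let $Y$ be a closed irreducible subvariety
invariant under a torus. It is asked in \cite{Ch} whether a failure of (SSP)
or (WSP) for $Y$ is always seen on a pair of semiinvariant linear functions.
For (SSP) this follows from Lemma~\ref{borel} applied to the Grassmannian of
planes in the dual space. For (WSP) the answer is negative.

Let $k^*$ act on $k^3$ with coordinates $u,w,z$ of weights $1,1,2$. Put
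$\varphi=1+u+z$ and $\psi=1+w+z$. The homogeneous components of
$a\varphi^2\psi+b\varphi\psi^2$ are
$$a+b,\quad l,\quad q,\quad 2zl+uw(au+bw),\quad zq,\quad z^2l,\quad(a+b)z^3,$$
where $l=a(2u+w)+b(u+2w)$ and $q=3(a+b)z+au^2+bw^2+2(a+b)uw$. As $a,b$ vary,
they span a module $E$ that generates $k[u,w,z]$. So $k^3$ embeds in $E^*$ as
a closed invariant subvariety, and (WSP) fails on the pair
$\varphi^2\psi,\varphi\psi^2$. The non-zero semiinvariants of weight at most
$4$ in $E$ are square-free. Those of weights $5$ and $6$ have the radicals
$zl$ and $z$, which do not lie in $E$. Hence non-proportional semiinvariants
have different zero sets.
\end{example}

\section{Binary forms and the classification}

\begin{proposition}\label{bin} If a non-zero binary form $h$ is not a power of
a linear form, then $SL_2h$ has (WSP).
\end{proposition}

\begin{proof} Let $N=\deg h$, let $a$ be the multiplicity of a root of $h$,
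and put $b=N-a>0$. The cone $\overline{GL_2h}$ contains $x^ay^b$, and hence
all forms $(x+sy)^a(x+ty)^b$. For a non-zero linear function $\al$ put
$$\Phi_\al(s,t)=\al\bigl((x+sy)^a(x+ty)^b\bigr),\qquad
\phi_\al(s)=\Phi_\al(s,s)\ne0.$$
By Lemma~\ref{bound}, it suffices to show that $\al$ and $\be$ are
proportional if $\Phi_\al$ and $\Phi_\be$ have the same irreducible factors.

Direct differentiation shows that $\Phi=\Phi_\al$ satisfies
$(t-s)\Phi_{st}=b\Phi_s-a\Phi_t$. If an irreducible $\pi$ divides $\Phi$ with
multiplicity $\mu\ge2$, then reduction modulo $\pi^{\mu-1}$ gives
$\pi\mid(t-s)\pi_s\pi_t$. Since $\phi_\al\ne0$, the polynomial $t-s$ does not
divide $\Phi$. Thus every multiple factor depends on one variable only, and
$$\Phi_\be/\Phi_\al=R_1(s)R_2(t)$$
for some rational functions $R_1,R_2$. We have
$\Phi_s(s,s)=\frac aN\phi_\al'(s)$, and the same holds for $\be$. Take the
logarithmic derivative in $s$, put $t=s$, and compare residues at $c\in k$:
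\begin{equation}\label{ord}
\ord_cR_1=\frac aN\,(\ord_c\phi_\be-\ord_c\phi_\al).
\end{equation}
On the other hand, the multiplicity of $s-c$ in $\Phi_\al$ equals
$\max(0,\ord_c\phi_\al-b)$. Indeed, after a change of coordinates $c=0$, and
the coefficient of $s^it^j$ in $\Phi_\al$, for $i\le a$ and $j\le b$, is a
non-zero multiple of the coefficient of $s^{i+j}$ in $\phi_\al$.

Suppose that $\ord_c\phi_\al\ne\ord_c\phi_\be$. By (\ref{ord}), $s-c$ divides
one of $\Phi_\al,\Phi_\be$, and so it divides both. Then
$\ord_cR_1=\ord_c\phi_\be-\ord_c\phi_\al$, which contradicts (\ref{ord}) since
$a<N$. Hence $\phi_\al$ and $\phi_\be$ are proportional, and so are $\al$ and
$\be$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}] Put $F(g)=\al_0(gv)$, and let
$P_i=G_iB$. The fibres of $B\backslash G\to P_i\backslash G$ are projective
lines. The binary form $r_i(gv)$ is the restriction of the section $F$ to the
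fibre through $Bg$. The divisor of $\pi_j$ has degree $n_{ji}$ on this fibre.
By generic smoothness, a general fibre meets the reduced divisor
$\pi_1\cdots\pi_r=0$ transversally. So for general $g$ each $\pi_j$
contributes $n_{ji}$ roots of multiplicity $\mu_j$ to $r_i(gv)$, and all these
roots are different. We apply Proposition~\ref{red}.

(1) If a general form in $r_i(Gv)$ has a simple root, then $r_i(Gv)$ has (SP)
by Baur's theorem. Otherwise no form in this set has a simple root, as this is
a closed condition. If $n_i>0$, the vanishing of the coefficient of $x^{n_i}$
then forces the vanishing of the next coefficient, and (SP) fails.

(2) By Proposition~\ref{bin}, (WSP) can fail only if $r_i(Gv)$ consists of
powers of linear forms. For $n_i>0$ this means that $n_{ji}=1$ and $n_i=\mu_j$
for some $j$. Linear functions on the set of all such powers are binary forms
of degree $n_i$. These are determined up to a scalar by their zero sets
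exactly when $n_i\le2$.

(3) By Lemma~\ref{borel}, it suffices to test the $B$-invariant planes in
$V^*$. They are $\la\al_0,y_i\al_0\ra$, where $n_i>0$ and $y_i$ is the
lowering operator of $G_i$. By Lemma~\ref{bound}, (SSP) fails on such a plane
if and only if $F$ and $y_iF$ have a common factor. By the Leibniz rule,
$\pi_j$ divides $y_iF$ if and only if $\mu_j\ge2$ or $\pi_j\mid y_i\pi_j$. The
last condition says that the divisor of $\pi_j$ is $G_i$-invariant, that is,
$n_{ji}=0$.

The last assertion of the theorem is contained in Lemma~\ref{bound}.
\end{proof}

In higher codimension an elementary count gives the answer up to a factor of
two, for every irreducible representation.

\begin{proposition}\label{birch} Let $V$ be a simple module of a connected
reductive group $G$ with Lie algebra $\g$, let $\al_0\in V^*$ be a highest
vector, and let $X\subseteq V$ be a closed irreducible invariant cone. Put
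$\theta=\codim_X X\cap(\g\al_0)^\perp$. If $\theta\ge2m-1$, then $X$ has
(SSP$_m$). If $\theta<m\le\dim\g\al_0$, then it does not.
\end{proposition}

\begin{proof} The second claim is clear. Let $W\subseteq V^*$ have dimension
$m$. By Lemma~\ref{borel}, for each $\xi\ne0$ the set
$\{x\in X\mid\xi(\g x)=0\}$ has codimension at least $\theta$. The union of
these sets over $\la\xi\ra\in\PP(W)$ has codimension at least
$\theta-m+1\ge m$. If $x\in X\cap W^\perp$ lies outside this union, then the
map $G\times X\to W^*$, $(g,x)\mapsto gx|_W$, is submersive along $G$ at
$(1,x)$. Its zero fibre is isomorphic to $G\times(X\cap W^\perp)$. So
$X\cap W^\perp$ has codimension $m$ at $x$.
\end{proof}

\begin{remark} The bound $2m-1$ is sharp in general. For square matrices of
size $>r$ and rank $\le r$ we have $\theta=2r$. Those with zero first row have
codimension $r$, so (SSP$_{r+1}$) fails. For forms $\theta=\si(X)$, and
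Theorem~\ref{main} removes the factor of two.
\end{remark}

\section{Families of lines}\label{lines}

Put $U=k^n$. In this section $S\subseteq U\times U$ is a closed irreducible
subvariety invariant under the maps
\begin{equation}\label{inv}
(p,q)\mapsto(ap,\ bq+cp),\qquad a,b\in k^*,\ c\in k.
\end{equation}
Let $Q\subseteq U$ be the closure of its second projection. This cone contains
$\la p,q\ra$ for all $(p,q)\in S$. We write
$$s=\codim_{U\times U}S,\qquad\rho=\codim_UQ,$$
and denote by $\phi$ the codimension in $U$ of the fibre
$\{q\mid(p,q)\in S\}$ through a general point of $S$.

Let $(p,q)\in S$ be general. Then $q$ is a smooth point of $Q$. The conormal
spaces to $Q$ at the points $up+tq$ define a rational map, hence a morphism,
from the line with coordinates $(u:t)$ to the Grassmannian of
$\rho$-dimensional subspaces of $U^*$. Let $\delta$ be its degree in the
Pl\"ucker embedding, and let $K\subseteq U^*$ be its value at $(1:0)$. Thus
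$K$ is a limit of conormal spaces at the point $p$, which may be singular
on~$Q$.

Let $h_1,\dots,h_c$ be forms on $U$ of degrees $d_1,\dots,d_c\ge1$. We shall
consider the contact conditions
\begin{equation}\label{cont}
h_j(p+tq)\equiv0\pmod{t^{m_j+1}}\quad\text{for all }(p,q)\in S
\text{ and all }j.
\end{equation}

\begin{lemma}\label{local} (1) We have $s\ge\delta+2\rho$.

(2) If (\ref{cont}) holds and $dh_1(p),\dots,dh_c(p)$ are linearly independent
modulo $K$, then $\phi\ge\delta+\rho+\sum m_j$.
\end{lemma}

\begin{proof} Let $\Theta$ be the tangent space to $S$ at $(p,q)$. Regard
$(\dot p,\dot q)\in\Theta$ as the section $u\dot p+t\dot q$ of
$U\otimes\cO_{\PP^1}(1)$. Let $\cT\subseteq U\otimes\cO(1)$ be the subbundle
whose general fibre is the tangent space to $Q$ at $up+tq$. It has rank
$n-\rho$ and degree $n-\rho-\delta$, and its fibre at $(1:0)$ is $K^\perp$.
The map $(p,q)\mapsto up+tq$ sends $S$ to $Q$, so $\Theta\subseteq H^0(\cT)$.
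By generic smoothness, $\Theta$ generates the fibre of $\cT$ at $(0:1)$. Hence
it generates a general fibre.

A generically generated bundle on $\PP^1$ is a sum of bundles $\cO(a)$ with
$a\ge0$. Therefore $2n-s\le h^0(\cT)=2n-2\rho-\delta$, which proves (1).

Put $u=1$. The covectors $dh_j(p+tq)$ define a map
$\cT\to\bigoplus_jk[t]/(t^{m_j})$. It is surjective by the assumption in (2)
and Nakayama's lemma. So its kernel $\cT'$ has degree
$n-\rho-\delta-\sum m_j$. Differentiating (\ref{cont}), we get
$$dh_j(p+tq)(\dot p+t\dot q)\equiv0\pmod{t^{m_j+1}},
\qquad(\dot p,\dot q)\in\Theta.$$
Thus $\Theta\subseteq H^0(\cT')$, the bundle $\cT'$ is generically generated,
and $h^0(\cT'(-1))=\deg\cT'$. If $(0,\dot q)\in\Theta$, then $\dot q$ is a
section of $\cT(-1)$, and the same congruence shows that it is a section of
$\cT'(-1)$. Hence $n-\phi\le\deg\cT'$.
\end{proof}

Now fix a general $q\in Q$ and let $P$ be a component of
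$\{p\mid(p,q)\in S\}$. It is a cone of dimension $n-s+\rho$. Let $R$ be the
normalization of the graded algebra $k[P]$. The next lemma is a variant of
Fatou's lemma on rational power series; compare \cite[Sec.~4]{Yu}.

\begin{lemma}\label{fatou} There is a non-zero $\omega\in\Lambda^\rho
U^*\otimes R$, homogeneous of degree $\delta$, whose value at a general
$p\in P$ is a Pl\"ucker vector of $K$.
\end{lemma}

\begin{proof} Let $\mathbb F$ be the fraction field of $R$. Write the
Pl\"ucker coordinates of the conormal space to $Q$ at $q+zp$ as polynomials
$\omega_0,\omega_1,\ldots\in\mathbb F[z]$ without a common factor. Their
maximal degree is $\delta$. Number them so that the coordinate with index $0$
is non-zero at the smooth point $q$, and normalize by $\omega_0(0)=1$. The
ratio $\omega_i/\omega_0$ arises by substituting $q+zp$ into a rational
function on $Q$ that is regular at $q$. Hence $\omega_i/\omega_0\in R[[z]]$.

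Choose $u_i\in\mathbb F[z]$ with $\sum u_i\omega_i=1$. Then the coefficients
of the series $1/\omega_0=\sum u_i\,\omega_i/\omega_0$ have a common
denominator. Let $\nu$ be the valuation of a prime of height one in $R$.
Extend it to series with a common denominator by taking the minimum over the
coefficients. By Gauss's lemma, $\nu(\omega_0)+\nu(1/\omega_0)=0$. Both terms
are $\le0$, because both series have constant term $1$. So $\nu(\omega_0)=0$
for all $\nu$. As $R$ is normal, $\omega_0$ lies in $R[z]$, and then so do all
$\omega_i$.

The normalized polynomials are unique. Therefore rescaling $p$ has the same
effect on them as rescaling $z$, and the coefficients of $z^j$ are homogeneous
of degree $j$. The coefficients of $z^\delta$ form the required vector.
\end{proof}

Let $\Sigma\subseteq U$ be the cone where $dh_1,\dots,dh_c$ are linearly
dependent.

\begin{proposition}\label{div} Suppose that $p\notin\Sigma$ for general
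$(p,q)\in S$. Choose $I\subseteq\{1,\dots,c\}$ so that the $dh_j(p)$ with
$j\in I$ form a basis of $\la dh_1(p),\dots,dh_c(p)\ra$ modulo $K$. If
$$\codim_U\Sigma\ge s+2-c+|I|,$$
then $\delta\ge\sum_{j\notin I}(d_j-1)$.
\end{proposition}

\begin{proof} Assume that $a=\sum_{j\notin I}(d_j-1)-\delta$ is positive. Then
some $d_j\ge2$, so $0\in\Sigma$. The vector
$\omega^+=\omega\wedge\bigwedge_{j\in I}dh_j$ is non-zero and represents the
subspace $K+\la dh_1,\dots,dh_c\ra$. This subspace has dimension $c+b$, where
$b=\rho+|I|-c\ge0$. Our hypothesis says that $\dim P\ge\dim\Sigma+b+2$.

Resolve the singularities of $\PP(P)$, cut by $\dim P-b-2$ general
hyperplanes, and take a connected component. We obtain a smooth projective
variety $Y$ of dimension $b+1$. Its map to $\PP(U)$ is generically finite onto
the image, the image misses $\PP(\Sigma)$, and $\omega^+$ is not identically
zero on $Y$. The pull-back $\cH$ of $\cO(1)$ is nef and big.

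The differentials $dh_j$ embed $\cG=\bigoplus_j\cH^{1-d_j}$ in
$U^*\otimes\cO_Y$ as a subbundle. Let $\cE$ be the quotient. The elements of
$\Lambda^{c+b}U^*\otimes\cO_Y$ whose exterior products with all $dh_j$ vanish
form the subbundle $\det\cG\otimes\Lambda^b\cE$. By Lemma~\ref{fatou},
$\omega^+$ is regular on $Y$ and has degree $\delta+\sum_{j\in I}(d_j-1)$. So
it gives a non-zero section of $\Lambda^b\cE\otimes\cH^{-a}$.

Consider the exact sequence
$$0\to S^b\cG\to S^{b-1}\cG\otimes U^*\to\dots\to
\Lambda^bU^*\otimes\cO_Y\to\Lambda^b\cE\to0.$$
After twisting by $\cH^{-a}$, all terms except the last one are sums of
negative powers of $\cH$. By the Kawamata--Viehweg theorem
\cite[Th.~4.3.1]{La}, a negative power of a nef and big line bundle has no
cohomology in degrees less than $\dim Y=b+1$. Therefore
$H^0(\Lambda^b\cE\otimes\cH^{-a})=0$, a contradiction.
\end{proof}

\begin{proposition}\label{key} Suppose that (\ref{cont}) holds with
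$1\le m_j\le d_j$. Let $c_0$ be the number of $j$ with $m_j<d_j$, and let
$\be$ be the codimension of
$$\Bigl\{(p,\eta)\in U\times(k^c\setminus0)\Bigm|
\sum\eta_j\,dh_j(p)=0\Bigr\}.$$
If $\be>s+c_0$, then $\phi\ge\sum m_j$.
\end{proposition}

\begin{proof} Let $\kappa$ be the rank of the $dh_j(p)$ at a general point of
$S$. Since $m_j\ge1$, we have $dh_j(p)(q)=0$ on $S$, so $\phi\ge\kappa$. The
first projection of $S$ has codimension $s-\phi$. If $\kappa<c$, then
$\be\le(s-\phi)+\kappa\le s$, contrary to the assumption. So $\kappa=c$.

Choose $I$ as in Proposition~\ref{div}. If $m_j=d_j$, then $h_j$ vanishes on
$Q$. In this case $dh_j(p)\in K$, and $j\notin I$. Thus $|I|\le c_0$ and
$$\codim\Sigma\ge\be-c+1\ge s+2-c+|I|.$$
Note also that $\rho=\dim K\ge c-|I|$. Apply Lemma~\ref{local}(2) to the forms
$h_j$ with $j\in I$, and then use Proposition~\ref{div}:
$$\phi\ge\delta+\rho+\sum_{j\in I}m_j
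\ge\sum_{j\notin I}d_j+\sum_{j\in I}m_j\ge\sum_jm_j.\qedhere$$
\end{proof}

\section{The orbit of a form}

Fix a non-zero $f\in V=k[x_1,\dots,x_n]_d$ and put $\si=\si(f)$. Identify
$V^*$ with $S^dU$ by the rule $\la u^d,f\ra=f(u)$. Let $e_1,\dots,e_n$ be the
standard basis of $U$, let $\Mat$ be the space of $n\times n$ matrices, and
denote the columns of $A\in\Mat$ by $q_1,\dots,q_n$. For $\xi\in V^*$ put
$$F_\xi(A)=\la\xi,f\circ A\ra=\la A\xi,f\ra,$$
so that $F_{g\xi}(A)=F_\xi(Ag)$. For a subspace $W\subseteq V^*$ of dimension
$m$ let $Z(W)\subseteq\Mat$ be the scheme defined by the $F_\xi$, $\xi\in W$.
Let $Z'(W)$ be the set of $A\in Z(W)$ such that $dF_\xi(A)=0$ for some non-zero
$\xi\in W$.

The map $GL_n\to O_f$, $A\mapsto f\circ A$, is smooth and surjective. The
preimage of $O_f\cap W^\perp$ is $Z(W)\cap GL_n$, and the preimage of the
locus of non-transversality is $Z'(W)\cap GL_n$. Both $Z(W)$ and $Z'(W)$ are
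closed cones, and they form closed invariant families over the Grassmannian.
By Lemma~\ref{borel}, their dimensions are maximal when $W$ is invariant under
the group $B$ of upper triangular matrices.

Such a $W$ is spanned by a set $\cM$ of monomials in $e_1,\dots,e_n$ that is
stable under replacing a factor $e_j$ by $e_i$ with $i<j$. The components of
$Z(W)$ and $Z'(W)$ are then invariant under right multiplication by $B$.

Choose an index $a<n$ and write $p=q_a$, $q=q_{a+1}$. For a monomial $J$ in
the $e_i$ with $i\ne a,a+1$, put $d_J=d-\deg J$. The set $\cM$ splits into
{\it strings}
$$\{\,Je_a^{d_J-j}e_{a+1}^{\,j}\mid0\le j\le m_J\,\}.$$
We call a string {\it incomplete} if $m_J<d_J$. Put
$f_J(u)=\la(AJ)\,u^{d_J},f\ra$. This is a form of degree $d_J$ in $u\in U$
that depends only on the columns other than $p$ and $q$. The values of $F$ on
the monomials of a string are, up to non-zero factors, the first coefficients
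of $f_J(p+tq)$. Thus $Z(W)$ is defined by the conditions
\begin{equation}\label{str}
f_J(p+tq)\equiv0\pmod{t^{m_J+1}}.
\end{equation}
Let $\cS\subseteq Z(W)$ be a closed irreducible $B$-invariant subvariety.
Project it to the columns other than $p,q$, and take a component
$S\subseteq U\times U$ of a general fibre. We call $S$ a {\it slice} of $\cS$.
It is invariant under (\ref{inv}), so Section~\ref{lines} applies to it. We
have $\codim\cS=s+s'$, where $s'$ is the codimension of the image of $\cS$.

\begin{proof}[Proof of Theorem~\ref{tang}] We prove that
\begin{equation}\label{zp}
\codim_{\Mat}Z'(W)\ge\min(\si,d+1).
\end{equation}
We may assume that $W$ is $B$-invariant. Let $\cS$ be a component of $Z'(W)$
with $\codim\cS<\si$. We have to show that $\codim\cS\ge d+1$. Take $a=1$.
Note that $df(p)\ne0$ at a general point of $\cS$.

\medskip
\noindent{\bf Step 1.} For $0\ne\xi\in W$ let $l$ be the total degree of $\xi$
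in $e_2,\dots,e_n$. Call $\xi$ {\it good} if it contains the monomial
$e_1^{d-l}e_2^l$. We claim that for general $A\in\cS$ there is a good $\xi$
with $dF_\xi(A)=0$.

Take any $A\in\cS$ and $\xi\ne0$ with $dF_\xi(A)=0$. Let $b\in B$ fix
$e_1,e_2$ and send $e_j$ to $e_j+c_je_2$ for $j\ge3$. Then $b\xi$ is good for
general $c_j$, and $dF_{b\xi}$ vanishes at $Ab^{-1}\in\cS$. So the
constructible set of points admitting a good $\xi$ is dense in $\cS$.

\medskip
\noindent{\bf Step 2.} Let $S$ be a slice of $\cS$ and let $(p,q)\in S$ be
general. We show that $df(p)\in K$.

Fix a good $\xi$ at this point. The function $F_\xi$ is the coefficient of
$t^l$ in a sum $\sum_Ju_J(t)f_J(p+tq)$. Here $u_J\in k[t]$ is a combination of
the powers $t^{l-j}$ with $j\le m_J$ and $j+\deg J\le l$. In particular,
$u_J(0)=0$ for $J\ne1$, while $u_1(0)\ne0$ because $\xi$ is good. By
(\ref{str}), the whole sum is divisible by $t^{l+1}$ at every point of $S$.
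Put
$$\ga(t)=\sum_Ju_J(t)\,df_J(p+tq)=\ga_0+\ga_1t+\dots,\qquad\ga_j\in U^*.$$
Then $\ga_0=u_1(0)\,df(p)\ne0$. For every vector $(\dot p,\dot q)$ tangent to
$S$ we have
$$\ga(t)(\dot p+t\dot q)\equiv0\pmod{t^{l+1}}.$$

The differential of $F_\xi$ with respect to $p$ is $\ga_l$, and with respect
to $q$ it is $\ga_{l-1}$ (where $\ga_{-1}=0$). Both vanish. So $l\ge2$, and
the truncation $\bar\ga(t)=\ga_0+\dots+\ga_{l-2}t^{l-2}$ is congruent to
$\ga(t)$ modulo $t^{l+1}$. The polynomial $\bar\ga(t)(\dot p+t\dot q)$ has
degree less than $l$ and is divisible by $t^{l+1}$. Hence it is zero.

For general $t$ the vectors $\dot p+t\dot q$ fill the tangent space to $Q$ at
$p+tq$, as we saw in Lemma~\ref{local}. Thus $\bar\ga(t)$ is conormal to $Q$,
and $\ga_0=\bar\ga(0)\in K$. In particular, $\rho\ge1$.

\medskip
\noindent{\bf Step 3.} Apply Proposition~\ref{div} to the single form $f$. By
Step~2, $I=\varnothing$, and the hypothesis reads $\si\ge s+1$, which holds.
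Hence $\delta\ge d-1$. By Lemma~\ref{local}(1),
$$\codim\cS\ge s\ge\delta+2\rho\ge d+1.\qedhere$$
\end{proof}

A component of $Z(W)$ of codimension less than $m$ lies in $Z'(W)$. So
(\ref{zp}) gives
\begin{equation}\label{exact}
\codim Z(W)=m\qquad\text{if }m\le\min(\si,d+1).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor}] Let $L=W^\perp$ and $m\le\tau-1$.
By (\ref{exact}) and (\ref{zp}), $Z(W)$ is a generically smooth complete
intersection, so it is reduced. If $m\le\tau-2$, it is normal by Serre's
criterion. Being a cone, it is connected, and hence irreducible.

Suppose that a component $\cS$ of $Z(W)$ consists of degenerate matrices. By
Lemma~\ref{borel} applied to $Z(W)\cap\{\det=0\}$, we may assume that $W$ is
$B$-invariant. Let $j$ be the least index such that $q_1,\dots,q_j$ are
linearly dependent on $\cS$. Then $e_j$ occurs in $\cM$, since otherwise $q_j$
would be arbitrary on $\cS$. Hence $e_1^{d-1}e_i\in\cM$ for all $i<j$. By
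(\ref{exact}), the first $j-1$ columns lie in a subvariety of codimension
$j-1$. The column $q_j$ lies in their span, which gives $n-j+1$ more
conditions. So $m=\codim\cS\ge n\ge\tau$, a contradiction.

Thus $O_f\cap L$ is non-empty and has codimension $m$. By (\ref{exact}), it
does not lie in a subspace of codimension $m+1$. So it spans $L$.
\end{proof}

\section{Forms of arbitrary degree and invariant families}

For $m>d+1$ we shall use Proposition~\ref{key}, which loses one unit for each
incomplete string. The index $a$ can be chosen so that there are few of them.

\begin{lemma}\label{comb} Let $\cM$ be as above and $m=|\cM|\ge2$. There is an
index $a$ such that $e_{a+1}$ occurs in $\cM$ and the number of incomplete
strings is at most $\eps(m)$.
\end{lemma}

\begin{proof} The variables occurring in $\cM$ are $e_1,\dots,e_{r+1}$ for
some $r\ge1$. Let $N_i$ be the number of monomials in $\cM$ divisible by
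$e_i$. For the index $a$, an incomplete string contributes $1$ to
$N_a-N_{a+1}$, and any other string contributes $0$. The sum of these
differences over $a\le r$ is at most $m$. So for some $a\le r$ there are at
most $m/r$ incomplete strings.

Now take $a=1$ and put $D=\lfloor m^{1/r}\rfloor$. The strings are indexed by
monomials $J$ in the $r-1$ variables $e_3,\dots,e_{r+1}$. At most $D^{r-1}$ of
them have all exponents less than $D$. If $e_i^D$ divides $J$, then replacing
it by $e_2^D$ shows that the string of $J/e_i^D$ has at least $D+1$ elements.
There are at most $m/(D+1)$ such long strings. So the number of all strings is
at most $D^{r-1}+(r-1)m/(D+1)\le r\,m^{1-1/r}$. One of the two choices of $a$
gives the required bound.
\end{proof}

To get the estimate for $\eps(m)$ stated in the introduction, use $m/r$ when
$r\ge\log m/(2\log\log m)$. For smaller $r$ we have $m^{1/r}\ge(\log m)^2$,
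and so $r\,m^{1-1/r}=O(m/\log m)$.

\begin{proposition}\label{asym} If $\dim W=m$ and $\si\ge m+\eps(m)$, then
$\codim Z(W)=m$.
\end{proposition}

\begin{proof} We use induction on $m$, noting that $\eps$ is non-decreasing.
The case $m=1$ holds because $O_f$ spans $V$. Let $m\ge2$. We may assume that
$W$ is $B$-invariant. Suppose that a component $\cS$ of $Z(W)$ has codimension
less than $m$. Choose $a$ as in Lemma~\ref{comb} and let $S$ be a slice of
$\cS$. Then $s+s'<m$.

Consider the strings with $m_J\ge1$, and let $c$ be their number. By
(\ref{str}), the forms $f_J$ satisfy (\ref{cont}) on $S$, with
$c_0\le\eps(m)$. Let us estimate the number $\be$ of Proposition~\ref{key}.
For $\zeta\in S^{d-1}U$ define $\Gamma_\zeta(A)\in U^*$ by
$\Gamma_\zeta(A)(u)=\la(A\zeta)\,u,f\ra$. If $\zeta=e_1^{d-1}$, then
$\Gamma_\zeta(A)$ is a non-zero multiple of $df(q_1)$. By Lemma~\ref{borel}
applied to $\PP(S^{d-1}U)$, the zero set of $\Gamma_\zeta$ has codimension at
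least $\si$ in $\Mat$ for every $\zeta\ne0$. Now
$$\sum_J\eta_J\,df_J(p)=\Gamma_\zeta(A),\qquad\text{where }
\zeta=\sum_J\eta_Jd_J\,Je_a^{d_J-1},$$
and $\zeta\ne0$ if $\eta\ne0$. This expression does not involve the column
$q$. So its zero set has codimension at least $\si$ in
$U^{n-2}\times U\times(k^c\setminus0)$. The fibre of this zero set over a
general point of a subvariety of codimension $s'$ in $U^{n-2}$ has codimension
at least $\si-s'$. Hence
$$\be\ge\si-s'\ge m+\eps(m)-s'>s+c_0.$$

By Proposition~\ref{key}, $\phi\ge\sum m_J$. The sum on the right is the
number of monomials in $\cM$ divisible by $e_{a+1}$. The other monomials span
a subspace $W_0$ of dimension $m_0=m-\sum m_J<m$, and the equations of
$Z(W_0)$ do not involve $q$. By induction, the image of $\cS$ under the
projection forgetting $q$ has codimension at least $m_0$. A general fibre of
this projection has codimension $\phi$. So $\codim\cS\ge m_0+\phi\ge m$, a
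contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}] (1) The forms with $df(e_1)=0$ make
up a subspace of codimension $n$. It lies in a subspace of codimension $m$, so
(SSP$_m$) gives $\si(X)\ge m$.

(2), (3) The map $GL_n\times X\to X$, $(A,f)\mapsto f\circ A$, is isomorphic
to a projection, so taking preimages preserves codimension. Let
$X_j=\{f\in X\mid\si(f)=j\}$ for $0\le j\le n$, and let $x_j=\codim_XX_j$. For
$j<n$, the pairs $(A,f)$ with $f\in X_j$ and $df(q_1)=0$ form a set of
codimension $j+x_j$. This set lies in the preimage of $\{df(e_1)=0\}$. Hence
$j+x_j\ge\si(X)$, and for $j=n$ this inequality is obvious.

Let $\dim W=m$. We must show that the part of the preimage of
$X\cap W^\perp$ lying over $X_j$ has codimension at least $m$. This is clear
if $x_j\ge m$. Otherwise put $m'=m-x_j$ and choose a subspace $W'\subseteq W$
of dimension $m'$. In case (2) we have $m'\le\min(j,d+1)$, and in case (3) we
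have $j\ge m'+\eps(m')$. By (\ref{exact}) or Proposition~\ref{asym},
respectively, $Z(W')$ has codimension $m'$ for every $f\in X_j$. So the
codimension in question is at least $x_j+m'=m$.
\end{proof}

For $m>d+1$ our necessary and sufficient conditions differ by $\eps(m)$, and
we do not know whether this gap is real.

\medskip
\noindent{\bf Question.} Does $\si(X)\ge m$ imply (SSP$_m$) in every degree?
More strongly, can $\min(\si(f),d+1)$ be replaced by $\si(f)$ in
Theorem~\ref{tang}?

\begin{thebibliography}{99}

\bibitem{Baur} K.~Baur, {\it Two contributions to the representation theory of
algebraic groups}, Doctoral thesis, Universit\"at Basel, 2002.

\bibitem{BM} R.~Beheshti, S.~Mukhopadhyay, {\it Higher-order tangent lines to
smooth hypersurfaces}, arXiv:2610.28558.

\bibitem{BR} R.~Beheshti, E.~Riedl, {\it Linear subspaces of hypersurfaces},
Duke Math. J. {\bf 170} (2021); arXiv:1903.02481.

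\bibitem{Bi} B.~J.~Birch, {\it Forms in many variables}, Proc. Roy. Soc.
London Ser.~A {\bf 265} (1962), 245--263.

\bibitem{Ch} O.~V.~Chuvashova, {\it Separation properties for closures of
toric orbits}, Sb. Math. {\bf 197} (2006), 415--432. We follow the numbering
of arXiv:math/0409525.

\bibitem{KZ} D.~Kazhdan, T.~Ziegler, {\it Properties of high rank subvarieties
of affine spaces}, Geom. Funct. Anal. {\bf 30} (2020); arXiv:1902.00767.

\bibitem{KrW} H.~Kraft, N.~R.~Wallach, {\it On the separation property of
orbits in representation spaces}, J.~Algebra {\bf 258} (2002), 228--254.

\bibitem{La} R.~Lazarsfeld, {\it Positivity in algebraic geometry I},
Springer, Berlin, 2004.

\bibitem{Sa} K.~Saito, {\it On a generalization of de Rham lemma}, Ann. Inst.
Fourier {\bf 26} (1976), no.~2, 165--170.

\bibitem{Yu} C.~Yu, {\it Dimensions of Fano schemes of lines on
hypersurfaces}, arXiv:2610.38812.

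\end{thebibliography}

\end{document}
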